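# Exact size exponents of a tethered polymer among parallel extended defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an $N$-step self-avoiding walk in $d$ dimensions among frozen, parallel, impenetrable defects of dimension $\varepsilon_d\ge1$, placed independently in the other $m=d-\varepsilon_d\ge2$ dimensions. One end of the chain is fixed in the infinite defect-free cluster. At every nonzero concentration below the percolation threshold, we prove that the transverse end-to-end distance lies between $Ne^{-C(\log N)^{1/m}}$ and $CN(\log N)^{-1/(2m)}$. For line defects, the parallel and perpendicular gyration radii are both $N^{1-o(1)}$. In three dimensions the quenched exponents are $\nu_\parallel=\nu_\perp=1$ below the threshold concentration and $\nu_\parallel=1$, $\nu_\perp=0$ above it. No scaling hypothesis is used.

## 1 Introduction

The size of a flexible chain of $N$ monomers in a good solvent is described by the law $\langle R^2\rangle\sim N^{2\nu}$, with $\nu\approx0.588$ in three dimensions. The standard lattice model of such a chain is the self-avoiding walk (SAW) [1]. Parallel extended obstacles single out a direction in space, so two exponents are needed:

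$$\overline{\langle R_\parallel^2\rangle}\sim N^{2\nu_\parallel},\qquad \overline{\langle R_\perp^2\rangle}\sim N^{2\nu_\perp}.\tag{1}$$

The brackets average over conformations, and the bar then averages over the disorder.

Blavatska and Haydukivska [2] simulated chains of up to 300 monomers among parallel lines. Their fitted exponents vary with the concentration of defects, $\nu_\parallel$ rising towards 1 and $\nu_\perp$ falling towards 0. Their renormalization analysis yields no physical disordered fixed point, and this difficulty remains in [3]. Baumgärtner and Muthukumar [4] predicted $\nu_\parallel=1$, $\nu_\perp=0$ for a related model of parallel cylinders. Deutsch and Warkentin [5] obtained $\nu_\perp=\nu/(1+2\nu)\approx0.27$ and $\nu_\parallel=3\nu_\perp$ for annealed rods by a scaling argument. For frozen rods in a sample of fixed width they observed confinement to one tube. All these values rest on simulation or scaling arguments.

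More is known without excluded volume. A tethered ideal chain travels almost linearly far to reach a rare region free of obstacles [6]. Rigorous results of this kind are due to Sznitman [7] and to Ding and Xu [8]. They use the Markov property and Dirichlet eigenvalues, which the SAW lacks. For the SAW with short-range disorder, rigorous work such as [9] concerns the number of conformations.

Here we determine the quenched exponents (1) for a tethered SAW. From [8] we take the strategy of removing obstacles near a heavily visited site, in order to separate the free energies of the best regions. Two further ingredients make it work with excluded volume. One is a lower bound on the entropy gained by removing at most two defects. The other is an induction over scales, which replaces spectral estimates.

Section 2 defines the model and states the results. Section 3 contains the proofs, and Section 4 gives conclusions and open questions.

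## 2 Lattice analysis

### 2.1 The model

Let $\varepsilon_d\ge1$ and $m=d-\varepsilon_d\ge2$ be integers. Write points of $\mathbb Z^d$ as $u=(u^\perp,u^\parallel)\in\mathbb Z^m\times\mathbb Z^{\varepsilon_d}$. The *column* of a site $x\in\mathbb Z^m$ is $\{x\}\times\mathbb Z^{\varepsilon_d}$. A *walk over* $H\subset\mathbb Z^m$ is a nearest-neighbour SAW in $H\times\mathbb Z^{\varepsilon_d}$.

Each site of $\mathbb Z^m$ is independently open with probability $p\in(0,1)$. The columns of closed sites are the defects, so their concentration is $1-p$. Denote the open set by $\omega$, its law by $\mathbb P$, and the site percolation threshold of $\mathbb Z^m$ by $p_c$.

Let $Z_N$ count the $N$-step walks $\gamma$ over $\omega$ with $\gamma_0=0$, and let $P_N^\omega$ be the uniform measure on them. In (1), $R_\parallel$ and $R_\perp$ are the Euclidean lengths of $\gamma_N^\parallel$ and $\gamma_N^\perp$, and the bar is conditional on $0\in\omega$. The exponents are the limits of $\log(1+\overline{\langle R^2\rangle})/(2\log N)$. The parallel gyration radius is defined by

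$$G_\parallel^2=(N+1)^{-2}\sum_{i<j}(\gamma_i^\parallel-\gamma_j^\parallel)^2,$$

and $G_\perp$ is defined likewise.

We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the $\ell^1$ norm, $B_r(x)=\{y\in\mathbb Z^m:|y-x|\le r\}$ and $B_r=B_r(0)$. The logarithm of the connective constant of $\mathbb Z^d$ is $\kappa$. Positive constants $c,C$ depend only on $d,\varepsilon_d,p$ and may change from line to line.

### 2.2 Results and discussion

**Theorem 1.** *Let $p_c<p<1$. For almost every $\omega$ in which the origin lies in the infinite open cluster, $N^{-1}\log Z_N\to\kappa$. Moreover, for all large $N$, the following hold with $P_N^\omega$-probability at least $1-\exp(-Ne^{-C(\log N)^{1/m}})$.*

*(a) The transverse end-to-end distance satisfies*

$$Ne^{-C(\log N)^{1/m}}\le R_\perp\le CN(\log N)^{-1/(2m)}.$$

*(b) A single column contains at least $Ne^{-C(\log N)^{1/m}}$ monomers.*

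**Corollary 1.** *For every $\varepsilon_d$, one has $\nu_\perp=1$ if $p_c<p<1$ and $\nu_\perp=0$ if $p<p_c$. For $\varepsilon_d=1$, one has $\nu_\parallel=1$ for all $p\in(0,1)$. For $\varepsilon_d=1$ and almost every environment as in Theorem 1,*

$$\langle G_\parallel^2\rangle=N^{2-o(1)},\qquad\langle G_\perp^2\rangle=N^{2-o(1)}.\tag{2}$$

The averaged value $\nu_\parallel=1$ and the case $p<p_c$ follow easily from finite clusters. The substance is the value $\nu_\perp=1$ and relation (2), which concern typical environments on the infinite cluster. An arbitrarily small concentration of defects thus *increases* the asymptotic transverse exponent of a tethered chain. The chain crosses the defect array to reach an unusually wide tube, in which excluded volume stretches it.

The chain is nevertheless not ballistic. For each $v>0$, only an exponentially small fraction of all $N$-step SAWs on $\mathbb Z^d$ reach distance $vN$ [10]. Since $Z_N=e^{\kappa N-o(N)}$, the same holds under $P_N^\omega$.

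The parallel stretching does not require a tether.

**Theorem 2.** *Let $p\in(0,1)$, and let $\Lambda=\Lambda_N\ge N$ satisfy $(\log\Lambda)^{1/m}=o(\log N)$. Choose a walk uniformly among all $N$-step walks over $\omega$ starting in $B_\Lambda\times\{0\}$. With probability tending to one, jointly in the environment and the walk, some column contains at least $Ne^{-C(\log\Lambda)^{1/m}}$ monomers. For $\varepsilon_d=1$ this gives $G_\parallel=N^{1-o(1)}$.*

In particular, the annealed exponent $0.81$ predicted in [5] cannot describe frozen samples of width $N^\alpha$ for any fixed $\alpha\ge1$.

Averaging the partition function, as in the analytical part of [2], gives a provably different transverse behaviour. In this annealed ensemble a SAW meeting $q$ columns has weight $p^q$.

**Proposition 1.** *In the annealed ensemble, $\langle R_\perp^2\rangle\le CN^{4m/(2m+1)}$. For lines in three dimensions its transverse exponent is therefore at most $4/5$.*

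These results concern $N\to\infty$ and do not contradict measurements on short chains. They show that the fitted exponents of [2,3] are not the asymptotic exponents of the tethered quenched model.

## 3 Analytical approach

### 3.1 Free energy of a tube

For nonempty $H\subset\mathbb Z^m$, let $c_n(H)$ be the maximum, over starting points, of the number of $n$-step walks over $H$. This sequence is submultiplicative. Hence

$$f(H)=\lim_n n^{-1}\log c_n(H)$$

exists, and $c_n(H)\ge e^{nf(H)}$. The function $f$ is increasing in $H$, and $0\le f(H)\le f(\mathbb Z^m)=\kappa\le\log 2d$.

Call the last coordinate the *height* $h$. A *bridge* is a walk with $h(\gamma_0)<h(\gamma_i)\le h(\gamma_n)$ for $1\le i\le n$. A bridge ending in a given column can be concatenated with one starting in that column, after translation along the column. A bridge from column $x$ to column $y$ can be *turned* into one from $y$ to $x$: reverse it, reflect the height, and prepend an upward step.

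The Hammersley–Welsh construction [11], [1, Sect. 3.1] maps $n$-step walks satisfying $h(\gamma_i)>h(\gamma_0)$ for all $i\ge1$ to $n$-step bridges. It uses only height reflections of subwalks and is at most $e^{C\sqrt n}$-to-one.

Now cut an arbitrary walk at its last point of minimal height. Apply the construction to the second piece. Reverse the first piece, prepend an upward step, apply the construction, and turn the result. Concatenating the two bridges gives the *unfolding* of the walk. It is an $(n+2)$-step bridge through the same columns, with the same initial and final columns. Unfolding is at most $e^{C\sqrt n}$-to-one.

**Lemma 1.** *For $n,R\ge1$:*

*(a) $c_n(H)\le\exp(nf(H)+C\sqrt n)$ for every nonempty $H$.*

*(b) If $H$ is finite and connected and $x\in H$, there are at least $\exp(nf(H)-C\sqrt n-C|H|)$ bridges of $n$ steps over $H$ from $(x,0)$ to the column of $x$.*

*(c) $f(B_R)\ge\kappa-CR^{-1/2}$.*

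*Proof.* (a) Let $b_n(x,y)$ count $n$-step bridges over $H$ from $(x,0)$ to column $y$. Repeated concatenation gives $b_n(x,x)\le e^{nf(H)}$. Turning then gives

$$b_{n+2}(x,y)^2\le b_{2n+5}(x,x)\le e^{(2n+5)f(H)}.$$

Unfold, and sum over the at most $(2n+1)^m$ final columns.

(b) Put $n'=n-2|H|-2$. If $n'<1$, the straight bridge suffices. Otherwise unfolding provides at least $e^{n'f(H)-C\sqrt n}$ bridges of $n'+2$ steps with a common start. Any two columns of $H$ are joined by a bridge of exactly $|H|$ steps: an upward step, a transverse path, and further upward steps. Attach such connectors at both ends.

(c) Apply (a) to $c_R(B_R)=c_R(\mathbb Z^m)\ge e^{\kappa R}$. ∎

Let $\mathcal C_\ell(x)$ be the component of $x$ in $\omega\cap B_\ell(x)$. Define the local free energy $Y_\ell(x)=f(\mathcal C_\ell(x))$, with $Y_\ell(x)=0$ for closed $x$. It increases with $\omega$ and $\ell$, and depends only on the sites of $B_\ell(x)$.

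**Lemma 2.** *Let $\lambda,J\ge0$. The number of $n$-step walks over $\omega$, from a given point, with at most $J$ vertices in columns where $Y_\ell>\lambda$, is at most*

$$\exp\big(n\lambda+Cn\ell^{-1/2}+C\ell(J+1)\big).$$

*Proof.* Cut the walk into blocks of $\ell$ steps and a remainder. There are at most $2^{n/\ell}$ choices for the set of blocks starting where $Y_\ell>\lambda$. Each of these at most $J$ blocks, and the remainder, has at most $(2d)^\ell$ realizations. Any other block starts in a column $x$ with $Y_\ell(x)\le\lambda$ and stays over $\mathcal C_\ell(x)$. By Lemma 1(a) it has at most $e^{\ell\lambda+C\sqrt\ell}$ realizations. ∎

### 3.2 Entropy gained by removing defects

We first show that a walk can be drawn towards a given point, however densely its strands are packed. The moves are the usual plaquette moves [12]. Distances in this subsection are $\ell^1$ distances.

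**Lemma 3.** *Suppose that a SAW $\gamma$ is at distance $\rho\ge2d-1$ from $w\in\mathbb Z^d$, and that neither end of $\gamma$ attains this distance. A modification within distance $\rho+1$ of $w$ produces a SAW with the same ends and at most two extra steps. The new walk has a unique vertex nearest to $w$, at distance $\rho-1$. Given $w$ and the new walk, there are at most three possibilities for $\gamma$.*

*Proof.* Take $w=0$. Let $V$ be the set of vertices of $\gamma$ of norm $\rho$, and $U$ the set of their neighbours along $\gamma$. All points of $U$ have norm $\rho+1$.

If $v,b$ are distinct lattice neighbours of $a\in U$, both of norm $\rho$, then $v'=v+b-a$ has norm $\rho-1$. So $v'$ is not on $\gamma$, and it is adjacent to both $v$ and $b$. Consider two moves.

- *Flip.* If $v,a,b$ are consecutive on $\gamma$, replace $a$ by $v'$.
- *Push.* If $va$ is an edge of $\gamma$ and $b\notin\gamma$, replace that edge by the path $v,v',b,a$.

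Suppose neither move is available. As there is no flip, $|U|=2|V|$. As there is no push, every lattice neighbour of $U$ of norm $\rho$ lies in $V$.

Let each $a\in U$ send mass $|a_i|/(\rho+1)$ to the neighbour obtained by reducing $|a_i|$, for each nonzero coordinate $a_i$. Each $a$ sends total mass one. Each $v\in V$ receives at most

$$\sum_{i=1}^d\frac{|v_i|+2}{\rho+1}=\frac{\rho+2d}{\rho+1}<2.$$

Thus $|U|<2|V|$, a contradiction.

After either move, $v'$ is the unique nearest vertex. There is at most one way to undo a flip there, and at most two ways to undo a push. ∎

For an integer $r\ge1$, call a finite nonempty $H\subset\mathbb Z^m$ *$r$-thin* if each $x\in H$ has a site $y(x)$ with

$$\|y(x)-x\|\le r,\qquad B_{2d}(y(x))\cap H=\varnothing.$$

Let $\partial H$ denote the set of sites outside $H$ adjacent to $H$. The next proof counts modifications at many separated places, as in Kesten's pattern theorem [13] and the strict inequalities of Grimmett and Li [14].

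**Lemma 4.** *Let $H$ be $r$-thin.*

*(a) $f(H)\le\kappa-e^{-Cr}$.*

*(b) Let $K\subset H$ and $0<\sigma\le1$. Suppose that, for all large $n$, at least $\frac12e^{nf(H)}$ walks of $n$ steps over $H$, with a common start, have at least $\sigma n$ vertices over $K$. Then some $S\subset\partial H$ with $|S|\le2$ satisfies*

$$f(H\cup S)\ge f(H)+\sigma|K|^{-1}e^{-Cr}.$$

*Proof.* **Detours.** Let $\gamma$ be a walk over $H$, and let $u$ be a vertex of $\gamma$ at distance more than $2r$ from both ends. Define the *centre* $w=(y(u^\perp),u^\parallel)$. The walk passes within distance $r$ of $w$, but its ends do not. Every walk over $H$ is at distance more than $2d$ from $w$.

We can therefore apply Lemma 3 repeatedly, by a fixed rule, until the walk first contains a vertex not over $H$. This takes at most $r$ moves. Call the resulting modification a *detour*. It adds at most $2r$ steps and takes place within distance $r+1$ of $w$. Its vertices outside $H\times\mathbb Z^{\varepsilon_d}$ consist of one vertex or two adjacent vertices. Their projection is a set $S\subset\partial H\cap B_{r+1}(y(u^\perp))$, which we call the *type* of the detour.

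**Many detours.** From any $n'$ vertices of $\gamma$ we can greedily select at least $cr^{-d}n'-C$ that are more than $2r$ from the ends and more than $6r+4$ from each other. Their detours lie in disjoint, non-adjacent balls, so any subset of them can be performed together.

For (a), use all vertices of each walk, and set $H'=\mathbb Z^m$ and $\sigma'=cr^{-d}$.

For (b), use the vertices in the most visited column over $K$. Their detours have at most $(2r+3)^{2m}$ types, and we keep those of the most frequent type. Only finitely many types exist for $H$. Hence one type $S$ is kept for a fixed positive fraction of the walks, along a subsequence of $n$. Set $H'=H\cup S$ and $\sigma'=c\sigma|K|^{-1}r^{-d-2m}$.

In both cases, for infinitely many $n$, we have at least $e^{nf(H)-o(n)}$ walks with a common start. Each is equipped with $J=\lfloor\sigma'n\rfloor$ separated detours that stay over $H'$.

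**Counting.** Let $\gamma^I$ be obtained by performing a subset $I$ of the detours. The vertices of $\gamma^I$ not over $H$ form $|I|$ separated groups, so $\gamma^I$ determines $|I|$. For each group there are at most $(2r+3)^d$ possible centres and at most $\sum_{j\le r}3^j\le3^{r+1}$ ways to undo the moves. Thus $\gamma^I$ comes from at most $Q^{|I|}$ pairs $(\gamma,I)$, where $Q=(2r+3)^d3^{r+1}$.

Put $z=e^{-f(H')}\in[1/(2d),1]$. Summing $z^{\mathrm{length}(\gamma^I)}Q^{-|I|}$ over all pairs gives

$$e^{nf(H)-o(n)}z^n\big(1+z^{2r}/Q\big)^J\le\sum_{j=n}^{n+2rJ}c_j(H')z^j\le e^{o(n)},$$

where the last step uses Lemma 1(a). Consequently

$$f(H')-f(H)\ge\sigma'\log\big(1+(2d)^{-2r}/Q\big),$$

which proves both statements. ∎

### 3.3 Statistics of wide tubes

In this subsection $p\in(0,1)$ is arbitrary. For a large constant $A$, to be chosen below, put

$$\eta(t)=e^{-At^{1/m}},\qquad\ell(t)=\lceil\eta(t)^{-3}\rceil,$$

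$$a(t)=\max\{\lambda:\mathbb P(Y_{\ell(t)}(0)\ge\lambda)\ge e^{-t}\}.$$

The variable $Y_{\ell(t)}(0)$ takes finitely many values. Hence $a(t)$ is well defined and nondecreasing, and

$$\mathbb P(Y_{\ell(t)}(0)>a(t))<e^{-t}\le\mathbb P(Y_{\ell(t)}(0)\ge a(t)).\tag{3}$$

The constants $c,C,C_0,C_1,C_2$ below do not depend on $A$, although the meaning of "large $t$" may.

Within $\ell^1$ distance $r$ of any site lie the centres of at least $cr^m$ disjoint translates of $B_{2d}$. Each translate is entirely closed with a fixed positive probability. Choose $r(t)=\lceil C_0t^{1/m}\rceil$ so that the probability that none is entirely closed is at most $e^{-3t}$. Since $|B_{\ell(t)}|\le e^t$ for large $t$,

$$\mathbb P\big(\mathcal C_{\ell(t)}(0)\text{ is nonempty and not }r(t)\text{-thin}\big)\le e^{-2t}.\tag{4}$$

For large $t$ it follows that

$$\kappa-Ct^{-1/(2m)}\le a(t)\le\kappa-e^{-C_1t^{1/m}}.\tag{5}$$

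For the lower bound, a box of radius $\lfloor ct^{1/m}\rfloor$ is open with probability at least $e^{-t}$, and Lemma 1(c) applies. For the upper bound, (3) and (4) give an $r(t)$-thin set with $f\ge a(t)$, and Lemma 4(a) applies.

The central estimate says that slightly rarer tubes are better by a definite amount, at every large scale.

**Proposition 2.** *If $A$ is large enough and $D=7mA$, then for all large $t$,*

$$a(t+Dt^{1/m})\ge a(t)+\eta(t).\tag{6}$$

*Proof.* Call $s$ *good* if $a(2s)\ge a(s)+\eta(s)$.

**Step 1: there are arbitrarily large good values.** Take $A>C_1$. By (5), $a(t)\to\kappa$. If no large value were good, then for large $s$

$$\kappa-a(s)=\sum_{j\ge0}\big(a(2^{j+1}s)-a(2^js)\big)\le\sum_{j\ge0}\eta(2^js)\le2\eta(s).$$

This contradicts the upper bound in (5).

**Step 2: if $s$ is large and good, then (6) holds for $s^{5/4}\le t\le s^{7/4}$.** Write $\ell=\ell(t)$, $\ell_1=\ell(s)$ and $\eta_1=\eta(s)$. Let

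$$W=\{x\in B_\ell:Y_{\ell_1}(x)>a(s)\}.$$

Because $m\ge2$, we have $t^{1/m}\le s^{7/8}$. Hence $|B_\ell|e^{-s}\le e^{-2}$ for large $s$.

If $|W|>\lceil t\rceil(4\ell_1+1)^m$, then $W$ contains $\lceil t\rceil$ sites whose boxes of radius $\ell_1$ are disjoint. By independence and (3), this has probability at most $(|B_\ell|e^{-s})^{\lceil t\rceil}\le e^{-2t}$.

Put $H=\mathcal C_\ell(0)$, and let $E$ be the event that

$$Y_\ell(0)\ge a(t),\qquad H\text{ is }r(t)\text{-thin},\qquad |W|\le\lceil t\rceil(4\ell_1+1)^m.$$

By (3) and (4), $\mathbb P(E)\ge e^{-t}-2e^{-2t}\ge e^{-t}/2$.

On $E$, goodness of $s$ gives $f(H)\ge a(2s)\ge a(s)+\eta_1$. Apply Lemma 2 at scale $\ell_1$ with $J=\sigma n$, where $\sigma=c\eta_1/\ell_1$ and $c$ is small. For large $n$, at most $e^{n(a(s)+\eta_1/2)}$ walks over $H$ from a given point have at most $\sigma n$ vertices over $W$. This is exponentially smaller than $c_n(H)$, so Lemma 4(b) applies with $K=W\cap H$. It gives $S\subset\partial H$ with $|S|\le2$ and

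$$f(H\cup S)-a(t)\ge c\,\eta_1\ell_1^{-m-1}t^{-1}e^{-Cr(t)}\ge e^{-C_2t^{1/m}}.$$

In the last step we used $s^{1/m}\le t^{4/(5m)}$. It makes $\eta_1\ell_1^{-m-1}=e^{-o(t^{1/m})}$ for fixed $A$, so $C_2$ is independent of $A$. Fix $A>\max(C_1,C_2)$.

The set $H\cup S$ is connected and lies in $B_{\ell+1}$. Thus, on $E$, opening at most two sites of $B_{\ell+1}$ produces the event

$$F=\{Y_{\ell+1}(0)\ge a(t)+\eta(t)\}.$$

For each fixed $S$, independence gives $\mathbb P(F)\ge p^{|S|}\,\mathbb P(\omega\cup S\in F)$. Summing over $S$, we obtain

$$\mathbb P(F)\ge\frac{p^2e^{-t}}{2|B_{\ell+1}|^2}\ge e^{-t-Dt^{1/m}}.$$

Since $\ell(t+Dt^{1/m})\ge\ell+1$ for large $t$, this proves (6).

**Step 3: iteration.** For large $t$, (6) implies that $t$ is good. Start from a large good $s$, so that (6) holds on $[s^{5/4},s^{7/4}]$. If it holds on $[s^{5/4},T]$ with $T\ge s^{7/4}$, Step 2 gives it on $[s^{25/16},T^{7/4}]$. These intervals overlap, so (6) holds for all $t\ge s^{5/4}$. ∎

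### 3.4 Conformations of the chain

For $p>p_c$ the infinite open cluster is unique, and $\theta=\mathbb P(0\leftrightarrow\infty)>0$. We use two further percolation facts.

- **(P1)** The probability that the cluster of the origin is finite and has at least $n$ sites is at most $C\exp(-cn^{(m-1)/m})$ [15,16].
- **(P2)** With probability at least $1-C/R$, any two sites of the infinite cluster in $B_R$ are joined by an open path of length at most $CR$. See [17] for bond percolation and [18, Theorem 1.3] for a stronger bound covering site percolation.

*Proof of Theorem 1.* Let $N_0=2^j\le N<2N_0$. Set

$$\tau=(\log N_0)^{1/m},\qquad \beta=2D+13mA+1,$$

$$t=m\log N_0-\beta\tau,\qquad t'=t+Dt^{1/m}.$$

Abbreviate $a=a(t)$, $\eta=\eta(t)$, $\ell=\ell(t)$ and $\ell'=\ell(t')$. For large $j$ we have $\tau\le t^{1/m}\le(t')^{1/m}\le2\tau$. Hence

$$e^{-2A\tau}\le\eta\le e^{-A\tau},\qquad e^{3A\tau}\le\ell\le\ell'\le e^{7A\tau}.$$

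Note that $e^{C\tau}=N^{o(1)}$. Call a site $x$, and its column, *wide* if $Y_\ell(x)>a$.

**The environment.** Almost surely on $\{0\leftrightarrow\infty\}$, the following hold for all large $j$.

1. There is no wide site in $B_L$, where $L=\lfloor N_0e^{-\beta\tau}\rfloor$.
2. There are at most $e^{(\beta+1)\tau}$ wide sites in $B_{2N_0}$.
3. Some site $x^*$ with $Y_{\ell'}(x^*)\ge a+\eta$ is joined to the origin by an open path of length at most $\eta^2N_0$.

By (3) and Markov's inequality, properties 1 and 2 fail with probability at most $Ce^{-\tau}$.

For property 3, consider the sites $x\in3\ell'\mathbb Z^m\cap B_{\eta^3N_0}$. There are at least $cN_0^me^{-13mA\tau}$ of them. For each, consider the event that $Y_{\ell'}(x)\ge a+\eta$ and that $\mathcal C_{\ell'}(x)$ reaches the boundary of $B_{\ell'}(x)$. These events are independent. Both conditions are increasing, so by the Harris inequality, (3) and (6), each event has probability at least

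$$\theta e^{-t'}\ge\theta N_0^{-m}e^{(\beta-2D)\tau}.$$

The probability that none occurs is at most $\exp(-ce^\tau)$. By (P1), the probability that one occurs at a site in a finite cluster is at most $CN_0^m\exp(-c\sqrt{\ell'})$. Now (P2), with $R=\eta^3N_0$, supplies the path. All the failure probabilities are summable in $j$, so the Borel–Cantelli lemma proves the claim.

**The partition function.** Follow the open path to $x^*$ at height zero, and continue with a bridge over $\mathcal C_{\ell'}(x^*)$. The result is self-avoiding. Lemma 1(b) gives

$$Z_N\ge\exp\big((1-\eta^2)N(a+\eta)-C\sqrt N\big)\ge e^{N(a+3\eta/4)}.\tag{7}$$

Together with (5) and $Z_N\le c_N(\mathbb Z^m)$, this proves $N^{-1}\log Z_N\to\kappa$.

**Part (b).** Take $J=c\eta N/\ell$ with $c$ small. By Lemma 2, at most $e^{N(a+\eta/4)}$ walks have at most $J$ vertices in wide columns. By (7), these walks have probability at most $e^{-\eta N/2}$. By property 2, every other walk has at least $Je^{-(\beta+1)\tau}\ge Ne^{-C\tau}$ vertices in one column.

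**Lower bound in (a).** Let $M=\lfloor L/2\rfloor$. If $|\gamma_N^\perp|\le M$, the last $M$ steps lie over $B_L$ and meet no wide column. By Lemma 2, the number of such walks is at most

$$Z_{N-M}\,e^{M(a+\eta/8)}.\tag{8}$$

Write $Z_{N-M}=Z'+Z''$, where $Z'$ counts the walks that avoid all columns with $Y_\ell>a+\eta/4$. Lemma 2 gives $Z'\le e^{(N-M)(a+3\eta/8)}$. By (7), its contribution to (8) is at most $Z_Ne^{-3\eta N/8}$.

Take a walk counted by $Z''$, and cut it at its first visit to a column $x$ with $Y_\ell(x)>a+\eta/4$. Unfold both pieces, which adds four steps. Between them insert an $(M-4)$-step bridge over $\mathcal C_\ell(x)$ that starts and ends in column $x$. The result is an $N$-step walk over $\omega$ from the origin.

By Lemma 1(b), there are at least $e^{M(a+\eta/4)-C\sqrt N}$ choices for the inserted bridge. The resulting walk and the cutting time determine the three bridges, so each result arises at most $Ne^{C\sqrt N}$ times. Therefore

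$$Z''\le Z_N\,e^{-M(a+\eta/4)+C\sqrt N}.$$

Substitution in (8) yields

$$P_N^\omega(|\gamma_N^\perp|\le M)\le e^{-3\eta N/8}+e^{-M\eta/8+C\sqrt N}.$$

Since $M\ge M\eta\ge Ne^{-C\tau}$, this is the required estimate.

**Upper bound in (a).** By Lemma 1(a), the expected number of $N$-step walks over $\omega$ from the origin that meet at least $q$ columns is at most

$$e^{\kappa N+C\sqrt N}p^q.\tag{9}$$

Take $q=\lceil C'N\tau^{-1/2}\rceil$. By Markov's inequality and Borel–Cantelli, the actual number is almost surely at most $N^2$ times (9) for large $N$. On the other hand, (5) and (7) give $Z_N\ge\exp(\kappa N-CN\tau^{-1/2})$. For large $C'$ these walks thus have probability at most $e^{-N\tau^{-1/2}}$. Every other walk has $|\gamma_N^\perp|<q$. ∎

*Proof of Theorem 2.* Define the parameters as above, with $\Lambda$ in place of $N_0$. The hypothesis ensures that $e^{C\tau}=N^{o(1)}$ still holds.

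With probability tending to one, $B_{2\Lambda}$ contains at most $e^{(\beta+1)\tau}$ wide sites. The independent trials used for property 3, without the connection requirement, also give a site $x^*\in B_\Lambda$ with $Y_{\ell'}(x^*)\ge a+\eta$. Neither statement uses percolation.

By Lemma 1(b), at least $e^{N(a+3\eta/4)}$ walks start at $(x^*,0)$. The argument for part (b) now applies. Summing over starting points adds only the negligible factor $|B_\Lambda|=e^{o((\log N)^m)}$. The claim about $G_\parallel$ follows from (10) below. ∎

### 3.5 Size exponents

*Proof of Corollary 1.* Any $q$ distinct integers satisfy $\sum_{i<j}(n_i-n_j)^2\ge q^2(q^2-1)/12$. Hence, if $q\ge2$ monomers lie on one line parallel to the defects,

$$G_\parallel^2\ge cq^4/N^2.\tag{10}$$

The same bound holds for $G_\perp^2$ with $q=|\gamma_N^\perp|$, because some transverse coordinate takes at least $q$ values. Both radii are at most $N$, so Theorem 1 gives (2).

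For $p>p_c$ and large $N$, the conclusion of Theorem 1 holds at that $N$ on a set of environments of probability at least $\theta/2$. Thus

$$cN^2e^{-C(\log N)^{1/m}}\le\overline{\langle R_\perp^2\rangle}\le N^2,$$

and $\nu_\perp=1$.

For $p<p_c$, $R_\perp$ is bounded by the Euclidean radius of the cluster of the origin. This radius has an exponential tail [19], so $\nu_\perp=0$.

Finally, all neighbours of the origin are closed with probability $(1-p)^{2m}$. For $\varepsilon_d=1$ this forces $R_\parallel=N$, so $\nu_\parallel=1$. ∎

*Proof of Proposition 1.* Restrict the annealed partition function to walks over $B_R$, with $R=\lceil N^{2/(2m+1)}\rceil$. By Lemma 1(b,c), it is at least

$$p^{|B_R|}\exp\big(\kappa N-CNR^{-1/2}-C\sqrt N-C|B_R|\big)\ge\exp\big(\kappa N-CN^{2m/(2m+1)}\big).$$

Compare this with (9) for $q=\lceil C'N^{2m/(2m+1)}\rceil$ and large $C'$. Walks meeting at least $q$ columns have annealed probability at most $\exp(-N^{2m/(2m+1)})$. All other walks have $R_\perp\le\sqrt m\,q$. ∎

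## 4 Conclusions

For a tethered SAW among frozen parallel lines in three dimensions, the asymptotic exponents do not drift with the concentration of defects. The parallel exponent equals 1 at every nonzero concentration. The transverse exponent equals 1 below the threshold concentration $1-p_c$ and 0 above it. The transverse result holds for all integer $\varepsilon_d$ with $1\le\varepsilon_d\le d-2$. It comes from rare wide tubes far from the tether, and the averaged partition function does not reproduce it.

Three questions are left open. The first is the value of $\nu_\perp$ exactly at $p_c$. The second is the sharp correction to linear growth, for which we have only upper and lower bounds. The third is the parallel *end-to-end* distance in a typical environment on the infinite cluster, where we have determined the exponent of the parallel gyration radius only.
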